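# Viscous Heating and the Collision of a Rigid Body with the Wall in a Navier-Stokes-Fourier Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a smooth, thermally insulating rigid body moving in an incompressible heat conducting Newtonian fluid, in three dimensions and with no-slip conditions. For constant viscosity, such a body cannot hit the wall at nonzero speed. We prove that the heat produced by friction can remove this obstruction, and we determine when it does. For nonincreasing viscosities $\mu(\vartheta)$ with a polynomial lower bound, impacts occur if and only if $\int^\infty\mu(\vartheta)\,d\vartheta/\vartheta<\infty$. They then occur for every weak solution issued from a large set of data, with no symmetry assumption. We also construct these weak solutions. Finally, for viscosities of Arrhenius type, we prove that a ball never touches a flat wall.

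# Part 1. Introduction and Statement of the Main Results

## 1. Introduction

The aim of this paper is to decide whether thermal effects allow a smooth body immersed in a viscous liquid to hit the wall of its container.

Haak, Maity, Takahashi and Tucsnak [10] constructed strong solutions for an insulating rigid body in a heat conducting gas. In their local and global theorems the body stays at a fixed positive distance from the wall. We keep their no-slip and insulating boundary conditions, but we take large data and follow the body until this distance vanishes. Our fluid is incompressible, which is the case where the obstruction to collisions is known to exist. Its viscosity decreases with the temperature, as is usual for liquids.

Let us recall what is known. For constant viscosity, the drag on a ball at distance $h$ from a wall grows like $1/h$ (Cox and Brenner [4]). The resulting absence of contact, called the no-collision paradox, was proved for the Navier-Stokes equations by Hillairet [11] in two dimensions and by Hillairet and Takahashi [12] in three. For general smooth shapes, grazing contacts are possible [13], but the normal speed at contact must vanish (Hoffmann and Starovoitov [14], Starovoitov [20]).

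Collisions have been obtained by roughening the body or by allowing slip, see Gérard-Varet and Hillairet [7] and Gérard-Varet, Hillairet and Wang [9]. For compressible fluids, Jin, Nečasová, Oschmann and Roy [15] proved collision for bodies with a sufficiently sharp $C^{1,\beta}$ tip. Nečasová and Oschmann [17] extended this to heat conducting fluids, again for non-smooth bodies. Oschmann [18] surveys these results. Balmforth, Cawthorn and Craster [1] found contact in a lubrication model whose viscosity decreases with the pressure. Weak solutions for bodies in incompressible heat conducting fluids were constructed by Nečasová [16] for strongly shear thickening fluids, where collisions cannot occur.

The new results are the following.

- Smooth bodies can hit a no-slip wall at nonzero speed in an incompressible Newtonian fluid. To our knowledge this is the first result of this kind.
- The condition on the viscosity is necessary and sufficient in the class we consider.
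- The no-collision theorem for a ball remains true, for all weak solutions, for viscosities of Arrhenius type.

The condition has a simple heuristic explanation. While the gap is halved, a body with speed $V$ releases heat of order $\mu V$ in a volume of order $h^2$. Thus $\log\vartheta$ is comparable to $\log(1/h)$ in the gap. The momentum lost by the body, which is of order $\int\mu\,dh/h$, is then comparable to $\int\mu(\vartheta)\,d\vartheta/\vartheta$.

Our proof does not require a lower bound for the temperature. Instead we split the gap into a hot part and a cold part. In the hot part the viscosity is small. In the cold part the heat equation forces the dissipation to be small. This second estimate is a localized form of the truncation estimate of Boccardo and Gallouët [2]. The test functions for the momentum equation are modelled on those of [7, 11, 12].

The paper is organized as follows. Section 2 contains the equations and the theorems, and Section 3 some notation. In Part 2 we construct weak solutions. Part 3 is devoted to the occurrence of impacts. In Part 4 we prove the two results which exclude impact or contact.

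## 2. Statement of the Main Results

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. Let $\mathcal S$ be the closure of a smooth bounded domain, with connected complement and centroid at the origin. For a position $q=(a,Q)\in\mathbb R^3\times SO_3$ we set
$$\Omega_S(q)=a+Q\mathcal S,\qquad \Omega_F(q)=\Omega\setminus\Omega_S(q).$$
We call $q$ *admissible* if $\Omega_S(q)\subset\Omega$. Along a motion we write $\Omega_S(t)$ and $\Omega_F(t)$. The angular velocity is $\omega$, and $u_S=\dot a+\omega\times(x-a)$.

The body has constant density $\Lambda$, mass $m=\Lambda|\mathcal S|$ and inertia tensor $J(t)$. The fluid has unit density and unit specific heat, its conductivity $\kappa>0$ is constant, and $g\in\mathbb R^3$ is the gravity. With $Du=\frac12(\nabla u+\nabla u^\top)$ and $\sigma=2\mu(\vartheta)Du-pI_3$, the equations are
$$
\begin{cases}
\partial_tu+(u\cdot\nabla)u-\operatorname{div}\sigma=g,\qquad \operatorname{div}u=0&\text{in }\Omega_F(t),\\
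\partial_t\vartheta+u\cdot\nabla\vartheta-\kappa\Delta\vartheta=2\mu(\vartheta)|Du|^2&\text{in }\Omega_F(t),
\end{cases}\tag{2.1}
$$
$$
m\ddot a=mg-\int_{\partial\Omega_S(t)}\sigma n\,d\gamma,\qquad 
\frac d{dt}(J\omega)=-\int_{\partial\Omega_S(t)}(x-a)\times\sigma n\,d\gamma,\tag{2.2}
$$
$$
u=0\text{ on }\partial\Omega,\qquad u=u_S\text{ on }\partial\Omega_S(t),\qquad \partial_n\vartheta=0\text{ on }\partial\Omega_F(t).\tag{2.3}
$$
Here $n$ points out of the fluid. Throughout the paper we assume that
$$
\mu\in C([0,\infty))\text{ is nonincreasing},\qquad \mu(\vartheta)\ge\mu_*(1+\vartheta)^{-\alpha},\qquad \mu_*>0,\quad 0<\alpha<\tfrac16.\tag{2.4}
$$
We set $r=2/(1+\alpha)\in(12/7,2)$.

We extend $u$ by $u_S$ in the body. The density $\rho$ equals $1$ in the fluid and $\Lambda$ in the body. The initial data are:

- an admissible position;
- a divergence free field $u_0\in L^2(\Omega)^3$, tangent to $\partial\Omega$ and rigid in the body;
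- a nonnegative temperature $\vartheta_0\in L^1(\Omega_F(0))$.

The energy of the body and the energy available to the fluid are
$$
E_S=\tfrac m2|\dot a|^2+\tfrac12J\omega\cdot\omega-(\Lambda-1)|\mathcal S|\,g\cdot a,\qquad Y(t)=Y_0+E_S(0)-E_S(t),
$$
where $Y_0=\int_{\Omega_F(0)}(\frac12|u_0|^2+\vartheta_0)$. For $\Theta>0$ we write $b_\Theta=(\Theta-\vartheta)_+$.

**Definition 2.1.** A triple $(q,u,\vartheta)$ is a *weak solution* on $[0,T_*)$ if $q$ is a $C^1$ path of admissible positions, issued from the initial one, and the following hold for every $\tau<T_*$.

(a) We have $u\in C_w([0,\tau];L^2(\Omega))\cap L^2(0,\tau;W_0^{1,r}(\Omega))$, $u(0)=u_0$, $\operatorname{div}u=0$, and $u=u_S$ in $\Omega_S(t)$. Moreover $\vartheta\ge0$, and $b_\Theta\in L^2(0,\tau;H^1(\Omega_F(\cdot)))$ for all $\Theta>0$.

(b) For almost every $t<\tau$,
$$
\frac12\int_{\Omega_F(t)}|u|^2+\max\Big\{\int_{\Omega_F(t)}\vartheta,\ \int_0^t\!\!\int_{\Omega_F}2\mu(\vartheta)|Du|^2\Big\}\le Y(t).\tag{2.5}
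$$

(c) For every Lipschitz field $w$ on $[0,\tau]\times\overline\Omega$ with $\operatorname{div}w=0$, $w=0$ on $\partial\Omega$ and $Dw=0$ in $\Omega_S(t)$,
$$
\Big[\int_\Omega\rho u\cdot w\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\rho\,(u\cdot\partial_tw+u\otimes u:Dw+g\cdot w)-\int_0^\tau\!\!\int_{\Omega_F}2\mu(\vartheta)Du:Dw.\tag{2.6}
$$

(d) For every $\Theta>0$ and every Lipschitz function $\varphi\ge0$,
$$
\begin{aligned}
\int_0^\tau\!\!\int_{\Omega_F}2\mu(\vartheta)|Du|^2\,\mathbf 1_{\{\vartheta<\Theta\}}\,\varphi\le{}&\int_{\Omega_F(0)}(\Theta-\vartheta_0)_+\,\varphi(0)\\
&+\int_0^\tau\!\!\int_{\Omega_F}\big(b_\Theta(\partial_t\varphi+u\cdot\nabla\varphi)-\kappa\nabla b_\Theta\cdot\nabla\varphi\big).
\end{aligned}\tag{2.7}
$$

The solution is *maximal* if $T_*=\infty$ or if $\operatorname{dist}(\Omega_S(t),\partial\Omega)\to0$ as $t\to T_*$. A maximal solution *ends in an impact* if $T_*<\infty$ and
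$$\liminf_{t\to T_*}\frac{\operatorname{dist}(\Omega_S(t),\partial\Omega)}{T_*-t}>0.$$

Replacing the heat equation by a renormalized inequality, together with a total energy inequality, follows Feireisl [5]. See [3, 6] for incompressible fluids without a body. Smooth solutions of (2.1)–(2.3) are weak solutions.

**Theorem 2.2.** *For all $\Lambda>0$ and all initial data there exists a maximal weak solution.*

A position $q_*$ is a *regular contact position* if the following hold. The body $\Omega_S(q_*)\subset\overline\Omega$ meets $\partial\Omega$ at exactly one point $x_0$. The gap between the two surfaces, written as a function on their common tangent plane, has a positive definite Hessian at $x_0$.

A *ballistic motion* $q^0$ is a solution of (2.2) with $\sigma=0$. It is defined for all times and does not depend on $\Lambda$. It has a *regular impact* at $T^0>0$ if $q^0(t)$ is admissible for $0\le t<T^0$, $q^0(T^0)$ is a regular contact position, and the normal velocity of the body at $x_0$ at time $T^0$ is not zero. A ball dropped on a flat floor is an example.

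We can now state our main result.

**Theorem 2.3.** *Assume that*
$$\int_1^\infty\frac{\mu(\vartheta)}{\vartheta}\,d\vartheta<\infty.\tag{2.8}$$
*Let $q^0$ be a ballistic motion with a regular impact at $T^0$, and let $E>0$. There exist $\alpha_0>0$, depending only on $\Omega$, $\mathcal S$ and $q^0$, and constants $\varepsilon,\Lambda_0,C>0$ with the following property. Suppose that $\Lambda\ge\Lambda_0$ and that either*

*(i) $\alpha\le\alpha_0$ and $t_0=0$, or*

*(ii) $T^0-\varepsilon\le t_0<T^0$.*

*Then every maximal weak solution starting at time $t_0$ with $(q,\dot q)(t_0)=(q^0,\dot q^0)(t_0)$ and $Y_0\le E$ ends in an impact. Moreover,*
$$|T_*-T^0|+\sup_{t_0\le t<T_*}\big(|q-q^0|+|\dot q-\dot q^0|\big)\le\frac C\Lambda.\tag{2.9}$$

The next result shows that (2.8) cannot be weakened. It requires no assumption on the geometry of the contact.

**Theorem 2.4.** *If some weak solution ends in an impact, then (2.8) holds, and the temperature of this solution is unbounded near $T_*$.*

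**Corollary 2.5.** *Suppose that a regular contact position exists. Then there are a density $\Lambda$ and a weak solution ending in an impact if and only if (2.8) holds.*

Contacts at zero speed cannot be excluded in this generality, even for constant viscosity [13]. Our last result excludes them in the classical geometry when $\mu$ has a positive limit, approached fast enough.

**Theorem 2.6.** *Let $\mathcal S$ be the unit ball. Assume that $\mu-\mu_\infty\in L^2(0,\infty)$ for some $\mu_\infty>0$. Then no maximal weak solution ends, in finite time, with a contact at a single point near which $\partial\Omega$ is flat.*

Here are some examples.

- If $\mu=\mu_0\log^{-\beta}(e+\vartheta)$, then (2.4) holds for every $\alpha$. For $\beta>1$, a sufficiently dense ball dropped from any height hits a flat floor. For $0\le\beta\le1$, no smooth body ever has an impact.
- If $\mu=\mu_0(1+\vartheta)^{-\alpha}$ with $0<\alpha<1/6$, impacts occur.
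- If $\mu=\mu_\infty\exp(B/(\vartheta+\vartheta_1))$ with $B,\vartheta_1>0$, Theorem 2.6 applies.

Laws which decay faster than (2.4) allows, such as $e^{-\vartheta}$, are not covered. We make no claim for compressible fluids.

The proof of Theorem 2.3 has three steps.

- **Step 1.** We express the impulse exerted by the fluid on the body by means of divergence free test functions.
- **Step 2.** We estimate this impulse in terms of the energy of the fluid, uniformly with respect to the gap.
- **Step 3.** The energy of the fluid is in turn bounded by the impulse. This gives a bound independent of $\Lambda$, so that a dense body is hardly deflected.

## 3. Notation

The symbol $\iint$ denotes integration over the time interval under consideration and over $\Omega_F(t)$. We write $f\lesssim f'$ for $f\le Cf'$, and $f\asymp f'$ if both inequalities hold. We often write $\mu$ for $\mu(\vartheta)$. Sums over $\eta$ run over the dyadic numbers $\eta\in2^{\mathbb Z}$ below a fixed constant.

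Since $Y\ge0$ and $a$ is bounded, every weak solution has $\dot q$ and $Y$ bounded on $[0,T_*)$. In particular, $q$ has a limit at $T_*$ if $T_*<\infty$.

**Lemma 3.1.** *Let $A\ge1$. If $|\dot q|\lesssim1$ and $Y\le A$ on a time interval of length $\lesssim1$, then*
$$\iint\frac{|u|^2}{\operatorname{dist}(x,\partial\Omega)^{2-3\alpha}}+\iint\frac{|u-u_S|^2}{\operatorname{dist}(x,\Omega_S(t))^{2-3\alpha}}\lesssim A^{1+\alpha}.$$

*Proof.* We have $Du=0$ in the body. The inequalities of Korn and Hölder, with (2.4), give
$$\|\nabla u\|_{L^r(\Omega)}^2\lesssim\|1+\vartheta\|_{L^1(\Omega_F)}^\alpha\int_{\Omega_F}\mu|Du|^2.\tag{3.1}$$
By (2.5), the time integral of (3.1) is $\lesssim A^{1+\alpha}$.

Let $\mathcal O$ be a smooth bounded domain, $\delta$ the distance to $\partial\mathcal O$, and $\beta=1-3\alpha/2$. The inequalities of Hölder, Hardy and Sobolev give
$$\|v/\delta^\beta\|_{L^2}\le\|v/\delta\|_{L^r}^\beta\,\|v\|_{L^{3r/(3-r)}}^{1-\beta}\lesssim\|\nabla v\|_{L^r}\qquad(v\in W_0^{1,r}(\mathcal O)).$$
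We apply this first to $u$ in $\Omega$. Next we extend $u$ by zero and fix a cutoff $k$ equal to $1$ on $\Omega$. We apply the inequality to $k(u-u_S)$ in a large ball centred at $a(t)$, with $\Omega_S(t)$ removed. These domains are all congruent, so the constant is independent of $t$. ∎

# Part 2. Existence of Weak Solutions

## 4. Change of Variables and Approximate Solutions

We use a Galerkin basis which moves with the body, as in [8].

Choose $\psi(q,x)$, smooth for admissible $q$, equal to $1$ near $\Omega_S(q)$ and compactly supported in $\Omega$, locally uniformly in $q$. Given a path $q(t)$, let $X(t)$ be the flow of
$$\Gamma=\operatorname{curl}\Big[\psi(q,x)\Big(\tfrac12\dot a\times(x-a)-\tfrac12|x-a|^2\omega\Big)\Big].$$
This field is divergence free and equals $u_S$ near the body. Hence $X(t)$ is a volume preserving diffeomorphism of $\Omega$, which maps $\Omega_S(0)$ rigidly onto $\Omega_S(t)$. The map $X_*v=(\nabla X\,v)\circ X^{-1}$ sends
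$$\mathcal V=\{v\in H_0^1(\Omega)^3:\ \operatorname{div}v=0,\ Dv=0\text{ in }\Omega_S(0)\}$$
onto the corresponding space at time $t$.

Every element of $\mathcal V$ is the sum of a field of the form $\Gamma$ and a divergence free field in $H_0^1(\Omega_F(0))^3$. We can therefore choose linearly independent fields $e_i\in\mathcal V\cap C_c^\infty(\Omega)^3$ with dense span in $\mathcal V$.

We look for $u_n=\sum_{i\le n}c_i(t)e_i^n$, where $e_i^n=X_{n*}e_i$. The path $q_n$ moves with the rigid velocity of $u_n$, and $X_n$ is the associated flow. We take for $u_n(0)$ the projection of $u_0$ in $L^2(\rho(0)\,dx)$, and we require, for $i\le n$,
$$\frac d{dt}\int_\Omega\rho_nu_n\cdot e_i^n=\int_\Omega\rho_n\big(u_n\cdot\partial_te_i^n+u_n\otimes u_n:De_i^n+g\cdot e_i^n\big)-\int_{\Omega_F}2\mu_nDu_n:De_i^n.\tag{4.1}$$
The temperature solves
$$\partial_t\vartheta_n+u_n\cdot\nabla\vartheta_n-\kappa\Delta\vartheta_n=2\mu_n|Du_n|^2,\qquad\partial_n\vartheta_n=0,\qquad\vartheta_n(0)=\min(\vartheta_0,n).\tag{4.2}$$
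The viscosity is delayed. Let $\widehat\vartheta_n=\vartheta_n\circ X_n$, extended by its initial value for $t<0$, and set
$$\mu_n(t,X_n(t,y))=\mu\big(\widehat\vartheta_n(t-1/n,y)\big).$$

On each time interval of length $1/n$, the function $\mu_n\circ X_n$ is known and bounded. Then (4.1) and the equations for $q_n$ and $X_n\in C^2(\overline\Omega)$ form a locally Lipschitz differential system, measurable in time, with a positive definite mass matrix.

Once this system is solved, (4.2) becomes a linear parabolic problem in the fixed domain $\Omega_F(0)$. It is in divergence form, with bounded coefficients and the natural boundary condition. It has a unique solution in $C_tL^2\cap L^2_tH^1$, and this solution is nonnegative.

The density $\rho_n$ is transported by $u_n$, and $\int_\Omega g\cdot u_n=0$. Multiplying (4.1) by $c_i$ and summing, and then integrating (4.2), we obtain
$$\frac d{dt}\Big(\frac12\int_{\Omega_F}|u_n|^2+E_{S,n}\Big)=-\int_{\Omega_F}2\mu_n|Du_n|^2=-\frac d{dt}\int_{\Omega_F}\vartheta_n.\tag{4.3}$$
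Consequently the approximate solution exists as long as $q_n$ remains admissible.

## 5. Passage to the Limit

*Proof of Theorem 2.2.* We continue $q_n$ as a constant after its first contact. By (4.3), these paths are uniformly Lipschitz. A subsequence converges locally uniformly to a path $q$. Let $T_*\in(0,\infty]$ be the first contact time of $q$, and fix $\tau<T_*$.

For large $n$, the bodies stay at a fixed distance from $\partial\Omega$ on $[0,\tau]$. Thus $X_n$ and $X_n^{-1}$ are bounded in $W^{1,\infty}(0,\tau;C^k(\overline\Omega))$ for every $k$. Below we extract subsequences, using a diagonal argument in $\tau$.

**The velocity.** Set $\widehat u_n=X_{n*}^{-1}u_n$. By (4.3) and the proof of (3.1), this sequence is bounded in $L^\infty_tL^2\cap L^2_tW^{1,r}$. By (4.1), for each $i$ the functions
$$t\mapsto\int_\Omega\rho_nu_n\cdot e_i^n=\int_\Omega\rho(0)\,(\nabla X_n\widehat u_n)\cdot(\nabla X_ne_i)$$
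are bounded in $H^1(0,\tau)$. Since $\nabla X_n$ converges uniformly, it follows that $\widehat u_n$ converges in $C_w([0,\tau];L^2)$.

The embedding $W^{1,r}\subset L^2$ is compact, so Ehrling's lemma gives strong convergence in $L^2_tL^2$. The rigid velocities converge uniformly. Hence $q\in C^1$, $X_n\to X$ in $C^1_tC^k$, and $u_n\to u$ in $L^2_tL^2$.

**The temperature.** Testing (4.2) with $\min(\vartheta_n,\Theta)$ bounds $\nabla(\Theta-\vartheta_n)_+$ in $L^2$. Testing it with $(1+\vartheta_n)^{-2}$ bounds $(1+\vartheta_n)^{-3}|\nabla\vartheta_n|^2$ in $L^1$.

Thus $\widehat\vartheta_n/(1+\widehat\vartheta_n)$ is bounded in $L^2_tH^1$, and its time derivative is bounded in $L^1_tH^{-3}$. By Simon's theorem [19, Corollary 4], it is relatively compact in $L^2_tL^2$. Therefore $\widehat\vartheta_n$ and its delayed version converge almost everywhere to the same function $\widehat\vartheta$. This function belongs to $L^\infty_tL^1$ by Fatou's lemma. With $\vartheta=\widehat\vartheta\circ X^{-1}$, we deduce that
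$$\sqrt{\mu_n}\,Du_n\rightharpoonup\sqrt{\mu(\vartheta)}\,Du\quad\text{in }L^2.$$

**The limit equations.** Inequality (2.5) follows from (4.3) by lower semicontinuity.

Multiplying (4.2) by smooth approximations of $\mathbf 1_{\{\vartheta_n<\Theta\}}\varphi$ gives (2.7) for the approximate solutions, because $s\mapsto(\Theta-s)_+$ is convex. The right-hand side converges. On the left we replace the indicator function by a continuous minorant, use weak lower semicontinuity, and let the minorant increase. This gives (2.7).

Finally, (4.1) gives (2.6) for $w=X_*(k(t)e_i)$ with $k\in C^1$. A general test function is of the form $X_*\widehat w$ with $\widehat w\in L^\infty_t\mathcal V\cap H^1_tL^2$. We mollify $\widehat w$ in time and then project it on the span of the $e_i$. All terms in (2.6) converge under these approximations, since $r>12/7$ implies $u\in L^2_tL^4$. ∎

# Part 3. Impact in Finite Time

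## 6. Geometry of the Gap and Test Functions

Let $\mathcal K$ be a compact set of positions, consisting of a regular contact position $q_*$ and of admissible positions. In this section $q$ is admissible and lies in a small neighbourhood of $\mathcal K$. The constants depend only on $\Omega$, $\mathcal S$ and $\mathcal K$.

We choose coordinates $x=(x',x_3)$ such that $x_0=0$ and $e_3$ is the inner normal to $\Omega$ at $x_0$. For $(q,x)$ near $(q_*,0)$, the fluid occupies the region $f(x')<x_3<f_q(x')$, where $f$ and $f_q$ are smooth in all variables.

The function $f_q-f$ is uniformly convex. Its minimum $h(q)$ and its minimum point $y(q)$ depend smoothly on $q$, also for non-admissible $q$ near $q_*$. Moreover,
$$f_q(x')-f(x')\asymp h(q)+|x'-y(q)|^2.\tag{6.1}$$

By a partition of unity, we choose smooth functions $d_1(x)$ and $d_2(q,x)$ such that, in the fluid,
$$d_1\asymp\operatorname{dist}(x,\partial\Omega),\qquad d_2\asymp\operatorname{dist}(x,\Omega_S(q)),$$
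with $d_1=x_3-f$ and $d_2=f_q-x_3$ near $(q_*,0)$. We define the local gap and the relative height by
$$H=d_1+d_2,\qquad\zeta=d_1/H\in[0,1].$$
Near $(q_*,0)$ we have $H=f_q-f$. Elsewhere $H$ is bounded below. For $q$ away from $q_*$ we set $h(q)=\inf_{\Omega_F(q)}H$, so that $h(q)\asymp\operatorname{dist}(\Omega_S(q),\partial\Omega)$ in all cases.

Let $c(q)$ be a smooth function equal to $(y(q),f(y(q)))$ near $q_*$. From (6.1),
$$|\nabla H|+|x-c(q)|\lesssim H^{1/2}.$$
Differentiating $\nabla\zeta=(\nabla d_1-\zeta\nabla H)/H$, we obtain
$$|\nabla\zeta|+|\partial_q\zeta|\lesssim H^{-1},\qquad|\nabla^2\zeta|\lesssim H^{-3/2},\qquad|\partial_q\nabla\zeta|\lesssim H^{-2}.\tag{6.2}$$
For $0<d\le1/8$, (6.1) also gives the following bounds for volumes in the fluid:
$$|\{H\le\eta\}|\lesssim\eta^2,\qquad|\{H\le\eta,\ \min(\zeta,1-\zeta)\le2d\}|\lesssim d\eta^2.\tag{6.3}$$

**Lemma 6.1.** *Let $R(x)=\ell+\varpi\times x$ with $|\ell|+|\varpi|\le1$. Let $\chi\in C^2([0,1])$ satisfy $\chi(0)=\chi'(0)=\chi'(1)=0$, $\chi(1)=1$ and $|\chi'|\le2$. Set $w=R$ in the body and, in the fluid,*
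$$w=\operatorname{curl}\big(\chi(\zeta)\Psi\big),\qquad\Psi=\tfrac12R(c)\times(x-c)-\tfrac12|x-c|^2\varpi.$$
*Then $w$ is locally Lipschitz in $(q,x)$, is divergence free, and vanishes on $\partial\Omega$. In the fluid,*
$$|w|\lesssim H^{-1/2},\quad|\nabla w|\lesssim H^{-1}+|\chi''(\zeta)|H^{-3/2},\quad|\partial_qw|\lesssim(1+|\chi''(\zeta)|)H^{-3/2}.\tag{6.4}$$
*In particular $\|w\|_{L^2(\Omega)}\lesssim1$.*

*Proof.* We have $\operatorname{curl}\Psi=R$, so that
$$w=\chi(\zeta)R+\chi'(\zeta)\nabla\zeta\times\Psi.$$
This gives the boundary values. The bounds (6.4) follow from (6.2), because $|\Psi|\lesssim H^{1/2}$ and $|\nabla\Psi|+|\partial_q\Psi|\lesssim1$. By (6.3), $\int H^{-1}\lesssim\sum_\eta\eta\lesssim1$. ∎

In Sections 7 and 8 we take $0<d\le1/8$ and choose $\chi$ such that
$$\chi=0\text{ on }[0,d],\quad\chi=1\text{ on }[1-d,1],\quad\chi''=0\text{ on }[2d,1-2d],\quad|\chi''|\lesssim1/d.\tag{6.5}$$
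Thus $Dw$ is supported in $\{d\le\zeta\le1-d\}$, and its largest part is confined to two thin layers.

## 7. Estimating the Impulse

We work under the assumptions of Theorem 2.3, with $\mathcal K=q^0([0,T^0])$. The letter $C_0$ denotes constants depending only on $\Omega$, $\mathcal S$ and $q^0$. Other constants may also depend on $\mu,\alpha,\kappa$ and $E$. No constant depends on $\Lambda$, $t_0$, $d$, the solution, or the number $A$ introduced below.

Let $R$ run over the six fields $e_i$ and $e_i\times x$, where $(e_i)$ is now the canonical basis of $\mathbb R^3$. The state of the body is
$$z=\Big(q,\Big(\int_{\Omega_S(q)}u_S\cdot R\Big)_R\Big).$$
The state $z^0$ of the ballistic motion solves a smooth differential equation $\dot z^0=\mathbf F(z^0)$. This equation conserves
$$\mathcal E(z)=\frac12\int_{\Omega_S(q)}|u_S|^2-|\mathcal S|\,g\cdot a.$$

For a weak solution, the impulse exerted by the fluid is the continuous function $I=(I_R)_R$ given by
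$$I_R(t)=\Lambda\Big[\int_{\Omega_S}u_S\cdot R\Big]_{t_0}^t-\Lambda\int_{t_0}^t\!\!\int_{\Omega_S}g\cdot R.$$
We set $I^*(t)=\max_{[t_0,t]}|I|$.

Since the impact of $q^0$ is regular, there exist $\delta_1,\delta_2,c_0>0$ such that the following holds whenever $|z(t)-z^0(t)|\le\delta_2$:
$$h(q(t))\ge c_0\ \text{ if }t\le T^0-\delta_1,\qquad\frac d{dt}h(q(t))\le-c_0\ \text{ if }|t-T^0|\le\delta_1.\tag{7.1}$$
We take $\delta_1$ and $\delta_2$ so small that Section 6 applies to these positions.

Let $A\ge1+E$. In this section we assume that $\tau<T_*$ satisfies
$$\tau\le T^0+\delta_1,\qquad|z-z^0|\le\delta_2\text{ on }[t_0,\tau],\qquad I^*(\tau)\le A.\tag{7.2}$$
Then $|\dot q|\le C_0$, and (7.1) gives
$$|\{t\in[t_0,\tau]:h(q(t))\le\eta\}|\le C_0\eta.\tag{7.3}$$

**Lemma 7.1.** *For $t_0\le t\le\tau$,*
$$|z(t)-z^0(t)|\le C_0I^*(t)/\Lambda,\qquad Y(t)\le C+C_0I^*(t)\lesssim A.$$

*Proof.* By the definition of $I$,
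$$z(t)=z^0(t_0)+\int_{t_0}^t\mathbf F(z)\,ds+\big(0,I(t)/\Lambda\big).$$
Grönwall's lemma gives the first bound. Next, $E_S=\Lambda\mathcal E(z)+|\mathcal S|\,g\cdot a$ and $\mathcal E(z(t_0))=\mathcal E(z^0(t))$. Therefore
$$|E_S(t)-E_S(t_0)|\le C_0\Lambda|z(t)-z^0(t)|+C_0,$$
which gives the second bound. ∎

We divide the fluid region of space-time into the cells
$$\mathcal C_\eta=\{(t,x):\ t_0<t<\tau,\ x\in\Omega_F(t),\ \eta\le H<2\eta\}.$$
We denote by $\mathcal C'_\eta$ the larger set where $\eta/2\le H\le4\eta$. By (6.3) and (7.3), $|\mathcal C'_\eta|\lesssim\eta^3$. By (2.5), (7.3) and Lemma 7.1, $\iint_{\mathcal C'_\eta}|u|^2\lesssim\eta A$. Using also (6.3)–(6.5), we obtain
$$\iint_{\mathcal C'_\eta}|u|\lesssim\eta^2A^{1/2},\qquad\iint_{\mathcal C_\eta}|Dw|^2\lesssim\frac1d.\tag{7.4}$$

The second bound is not summable over $\eta$. This is the logarithmic divergence behind the no-collision paradox. The next lemma allows us to overcome it.

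**Lemma 7.2.** *For every $\Theta>0$,*
$$\iint_{\mathcal C_\eta\cap\{d\le\zeta\le1-d\}\cap\{\vartheta<\Theta\}}\mu|Du|^2\lesssim\Theta\,\eta\,A^{1/2}d^{-2}.$$

*Proof.* Let $\varphi=\varphi_1(H/\eta)\varphi_2(\zeta)$, where $\varphi_1$ and $\varphi_2$ are smooth cutoffs. We take $\varphi_1=1$ on $[1,2]$, with support in $[1/2,4]$, and $\varphi_2=1$ on $[d,1-d]$, with support in $[d/2,1-d/2]$. By (6.2),
$$|\partial_t\varphi|+|\nabla\varphi|\lesssim(d\eta)^{-1},\qquad|\Delta\varphi|\lesssim(d\eta)^{-2}.$$
The function $\varphi(t,\cdot)$ has compact support in the fluid. Hence the last term of (2.7) equals $\kappa\iint b_\Theta\Delta\varphi$. Since $0\le b_\Theta\le\Theta$, the right-hand side of (2.7) is bounded by a constant times
$$\Theta\Big(\eta^2+\frac{\eta^3}{d\eta}+\frac{\eta^2A^{1/2}}{d\eta}+\frac{\eta^3}{(d\eta)^2}\Big)\lesssim\Theta\,\eta\,A^{1/2}d^{-2}.\qquad∎$$

**Proposition 7.3.** *Assume (2.8) and (7.2), and let $w$ be the test function associated with $R$. Then*
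$$|I_R(\tau)|\le CA^{1/2}d^{-3/2}+\iint|u|^2|Dw|,\tag{7.5}$$
$$\iint|u|^2|Dw|\le C+Cd^{1/2}A^{1+\alpha}+C_0\iint\frac{|u|^2}H.\tag{7.6}$$

*Proof.* In the body, $w=R$ does not depend on time. Thus (2.6) reads
$$I_R(\tau)=-\Big[\int_{\Omega_F}u\cdot w\Big]_{t_0}^\tau+\iint\big(g\cdot w+u\cdot\partial_tw+u\otimes u:Dw-2\mu Du:Dw\big).$$

**Estimate of the first three terms.** Since $\|w\|_{L^2}\lesssim1$, the first two terms are $\lesssim A^{1/2}$. By (6.4) and (7.4),
$$\iint|u||\partial_tw|\lesssim\sum_\eta d^{-1}\eta^{-3/2}\,\eta^2A^{1/2}\lesssim A^{1/2}d^{-1}.$$

**Estimate of the viscous term.** We split $\mathcal C_\eta$ at the temperature $\Theta_\eta=\eta^{-1/2}$. In the cold part we use $\mu\le\mu(0)$, Lemma 7.2 and (7.4):
$$\iint_{\mathcal C_\eta\cap\{\vartheta<\Theta_\eta\}}\mu|Du||Dw|\lesssim\big(\eta^{1/2}A^{1/2}d^{-2}\big)^{1/2}d^{-1/2}=\eta^{1/4}A^{1/4}d^{-3/2}.$$
This is summable over $\eta$.

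In the hot part we have $\mu\le\mu(\Theta_\eta)$. The Cauchy-Schwarz inequality gives
$$\sum_\eta\iint_{\mathcal C_\eta\cap\{\vartheta\ge\Theta_\eta\}}\mu|Du||Dw|\lesssim\Big(\iint\mu|Du|^2\Big)^{1/2}\Big(\frac1d\sum_\eta\mu(\eta^{-1/2})\Big)^{1/2}\lesssim A^{1/2}d^{-1/2}.$$
Indeed, since $\mu$ is monotone, the last series converges exactly when (2.8) holds. This proves (7.5).

**Estimate of the convective term.** By (6.4), it suffices to estimate the integral of $d^{-1}H^{-3/2}|u|^2$ over the two layers where $\chi''\ne0$.

In the layer $\zeta\le2d$ we have $d_1\le2dH$. Since $\alpha<1/6$,
$$\frac{|u|^2}{dH^{3/2}}\lesssim d^{1-3\alpha}H^{1/2-3\alpha}\frac{|u|^2}{d_1^{2-3\alpha}}\lesssim d^{1/2}\frac{|u|^2}{d_1^{2-3\alpha}}.$$
In the layer $\zeta\ge1-2d$ the same bound holds with $u-u_S$ and $d_2$ in place of $u$ and $d_1$. By Lemma 3.1, these two terms contribute at most $Cd^{1/2}A^{1+\alpha}$.

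By (6.3) and (7.3), the contribution of $|u_S|^2$ in the second layer is bounded by
$$C\sum_\eta d\eta^3\,d^{-1}\eta^{-3/2}\lesssim1.$$
This proves (7.6). ∎

## 8. Proof of the Impact Theorem

*Proof of Theorem 2.3.* We first show that $A$ can be chosen, independently of $\Lambda$, so that (7.2) implies
$$I^*(\tau)\le A/2\tag{8.1}$$
for large $\Lambda$. Proposition 7.3 applies on every interval $[t_0,t]$ with $t\le\tau$.

We also note that $h(q(\tau))>0$, whereas $h(q^0(t))\le-c_0(t-T^0)$ for $T^0\le t\le T^0+\delta_1$. Hence Lemma 7.1 gives
$$\tau\le T^0+C_0A/\Lambda.\tag{8.2}$$

**Case (i).** Let $\eta_1<\min(c_0,1/2)$, and set
$$B=A^{1/2}d^{-3/2}+d^{1/2}A^{1+\alpha}.$$
Let $t_1$ be the first time at which $h(q(t))\le\eta_1$. If there is no such time in $[t_0,\tau]$, set $t_1=\tau$. Proposition 7.3, (2.5) and Lemma 7.1 give
$$I^*(t)\le CB+C_0\int_{t_0}^t\frac{C+I^*(s)}{h(q(s))}\,ds\qquad(t\le t_1).\tag{8.3}$$
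By (7.3), $\int_{t_0}^{t_1}ds/h\le C_0\log(1/\eta_1)$. By Grönwall's lemma, the right-hand side of (8.3) is at most $CB\eta_1^{-N}$, where $N$ depends only on $\Omega$, $\mathcal S$ and $q^0$.

By (7.1), the interval $[t_1,\tau]$ has length $\lesssim\eta_1$. On this interval we split the fluid at $H=\eta_1^{1/2}$. Where $H\le\eta_1^{1/2}$, the inequality $d_1\le H$ gives
$$\frac{|u|^2}H\le\eta_1^{1/4}\frac{|u|^2}{d_1^{2-3\alpha}}.$$
Using Lemma 3.1 in this part and (2.5) in the other, we obtain
$$\int_{t_1}^\tau\!\!\int_{\Omega_F}\frac{|u|^2}H\lesssim\eta_1^{1/4}A^{1+\alpha}+\eta_1^{1/2}A.$$
Altogether,
$$I^*(\tau)\lesssim\eta_1^{-N}\big(A^{1/2}d^{-3/2}+d^{1/2}A^{1+\alpha}\big)+\eta_1^{1/4}A^{1+\alpha}.$$
We now choose
$$\eta_1=A^{-8\alpha},\qquad d=A^{-(16N+4)\alpha},\qquad\alpha_0=\frac1{64N+14}.$$
These values of $\eta_1$ and $d$ are allowed when $A$ is large. For $\alpha\le\alpha_0$ we get
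$$I^*(\tau)\lesssim A^{1/2+(32N+6)\alpha}+A^{1-\alpha}\lesssim A^{1-\alpha}.$$
This gives (8.1) for large $A$.

**Case (ii).** We take $d=1/8$, so that $|Dw|\lesssim H^{-3/2}$. If $\Lambda\ge C_0A/\varepsilon$, then (8.2) gives $\tau-t_0\le2\varepsilon$. We split the fluid at $H=\varepsilon^{1/3}$. We use Lemma 3.1 where $H$ is smaller and (2.5) where it is larger. Then (7.5) gives
$$I^*(\tau)\lesssim A^{1/2}+\varepsilon^{1/6-\alpha}A^{1+\alpha}+\varepsilon^{1/2}A.$$
Choosing first $A$ large and then $\varepsilon$ small, we obtain (8.1).

**Conclusion.** Take $\Lambda_0$ so large that, in addition, $C_0A/\Lambda_0<\frac12\min(\delta_1,\delta_2)$. By (8.1), (8.2) and Lemma 7.1, each inequality in (7.2) is strictly improved. By continuity, (7.2) holds for all $\tau<T_*$. In particular $T_*\le T^0+C_0A/\Lambda$.

Since the solution is maximal, $h(q(t))\to0$ as $t\to T_*$. Then (7.1) and Lemma 7.1 give (2.9). Finally, (7.1) gives $h(q(t))\ge c_0(T_*-t)$ for $t$ near $T_*$. Thus the solution ends in an impact. ∎

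**Remark 8.1.** The proof uses (2.7) only for test functions supported inside the fluid. It therefore applies to any thermal boundary condition for which (2.5) holds.

# Part 4. Absence of Impact and of Contact

## 9. Necessity of the Integral Condition

In this section $h(t)=\operatorname{dist}(\Omega_S(t),\partial\Omega)$, which is a Lipschitz function. The constants may depend on the solution. The following lemma is an $L^1$ form of the flux estimate of Starovoitov [20].

**Lemma 9.1.** *For almost every $t$ such that $h(t)$ is small, there exists a set $\mathcal G$ with $|\mathcal G|\lesssim h^2$ and*
$$|\dot h|\lesssim h^{-1/2}\int_{\mathcal G\cap\Omega_F(t)}|Du|+h^{1/2}.$$

*Proof.* Choose coordinates in which $0\in\partial\Omega$ and $he_3\in\partial\Omega_S(t)$ realize the distance. The distance from $0$ to this material point of the body is a differentiable function of time. It is at least $h$, with equality at time $t$. Hence $\dot h=u_S(he_3)\cdot e_3$ whenever $\dot h$ exists.

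We extend $u$ by zero outside $\Omega$ and set
$$\mathcal G=\{|x'|<\sqrt h,\ |x_3|<Kh\}.$$
Both surfaces satisfy a uniform ball condition. For a large fixed $K$ and small $h$, the bottom of $\mathcal G$ lies outside $\Omega$ and its top lies in the body.

Let $\phi(x')=\phi_0(x'/\sqrt h)$, where $\phi_0$ is smooth, has integral $1$, and is supported in the unit disc. We use $\operatorname{div}u=0$ and $\partial_3u_i=2(Du)_{i3}-\partial_iu_3$. Integrating by parts,
$$\int u_3(x',Kh)\,\phi\,dx'=\int_{\mathcal G}u'\cdot\nabla\phi=\int_{\mathcal G}(Kh-x_3)\Big(2\sum_{i=1}^2(Du)_{i3}\,\partial_i\phi+u_3\Delta\phi\Big).$$
The left-hand side equals $h\dot h+O(h^{3/2})$. Since $\int_{\mathcal G}|u_3|\lesssim h\int_{\mathcal G}|(Du)_{33}|$, the right-hand side is $O\big(h^{1/2}\int_{\mathcal G}|Du|\big)$. Finally, $Du=0$ outside the fluid. ∎

*Proof of Theorem 2.4.* Let $\mathcal D(t)=\int_{\Omega_F(t)}\mu|Du|^2$, which is integrable on $(0,T_*)$. We split $\mathcal G$ at the temperature $h^{-3}$. By (2.4) and the $L^1$ bound for $\vartheta$,
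$$\int_{\mathcal G\cap\Omega_F}\frac1{\mu(\vartheta)}\lesssim\frac{h^2}{\mu(h^{-3})}+h^{3(1-\alpha)}\lesssim\frac{h^2}{\mu(h^{-3})}.$$
Lemma 9.1 and the Cauchy-Schwarz inequality give
$$\mu(h^{-3})\,\frac{\dot h^2}h\lesssim\mathcal D+1.\tag{9.1}$$

Assume that $h(t)\ge c(T_*-t)$ near $T_*$. For large $j$, let $s_j$ be the last time at which $h=2^{-j}$. Let $t_j$ be the first later time at which $h=2^{-j-1}$. The intervals $(s_j,t_j)$ are disjoint, and $2^{-j-1}\le h\le2^{-j}$ on $(s_j,t_j)$. Moreover $t_j-s_j\le2^{-j}/c$. Therefore
$$\int_{s_j}^{t_j}\frac{\dot h^2}h\,dt\ge2^j\,\frac{2^{-2j-2}}{t_j-s_j}\ge\frac c4.\tag{9.2}$$
By (9.1) and (9.2), $\sum_j\mu(8^{j+1})<\infty$. This is equivalent to (2.8).

If $\vartheta$ were bounded near $T_*$, then (9.1) would hold with a positive constant in place of $\mu(h^{-3})$. This contradicts (9.2). ∎

*Proof of Corollary 2.5.* The condition is necessary by Theorem 2.4. Conversely, take a ballistic motion which reaches the regular contact position with nonzero normal velocity. It is admissible for a short time before the contact. Lemma 6.1 provides initial velocities $u_0$ which match this motion at time $t_0$ and are bounded in $L^2$ independently of $t_0$. It remains to apply Theorem 2.2 and Theorem 2.3(ii). ∎

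## 10. Viscosities with a Positive Limit

We follow the strategy of Hillairet and Takahashi [12]. The additional difficulty is the term involving $\mu(\vartheta)-\mu_\infty$. We control it by (2.7), this time using the insulating boundary condition.

*Proof of Theorem 2.6.* Suppose that such a contact occurs at $T_*<\infty$. The limit position $q_*$ is a regular contact position. Hence Section 6, with $\mathcal K=\{q_*\}$, applies on some interval $[t_0,T_*)$. The constants below may depend on the solution.

We write $a=(a',1+h)$, $y=x'-a'$ and $L(t)=1+|\log h(t)|$. For a small fixed $r_0$, the gap is
$$\mathcal G=\{|y|<r_0,\ 0<x_3<H\},\qquad H=h+1-\sqrt{1-|y|^2},\qquad\zeta=x_3/H.$$
Since $\mu\ge\mu_\infty$, the function $\|\nabla u\|=\|\nabla u(t)\|_{L^2(\Omega)}$ belongs to $L^2(0,T_*)$.

Let $w$ be given by Lemma 6.1, with $R=e_3$ and $\chi(\zeta)=3\zeta^2-2\zeta^3$. By (6.3), (6.4) and Hardy's inequality,
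$$\int_{\Omega_F}|u||\partial_tw|\lesssim\|u/d_1\|_{L^2}\|H^{-1/2}\|_{L^2}\lesssim\|\nabla u\|,\qquad\int_{\Omega_F}|u|^2|Dw|\lesssim\|\nabla u\|^2.$$
Fix $t_1\in(t_0,T_*)$. It follows from (2.6) that
$$\Big|\int_{t_1}^\tau\!\!\int_{\Omega_F}2\mu\,Du:Dw\Big|\lesssim1\qquad(t_1<\tau<T_*).\tag{10.1}$$

**Estimate of the term with constant viscosity.** In $\mathcal G$, the horizontal and vertical components of $w$ are
$$w'=-\frac{y\,\chi'(\zeta)}{2H},\qquad w_3=\chi(\zeta)-\zeta\chi'(\zeta)\frac{y\cdot\nabla H}{2H}.$$
All first derivatives of $w$ are $O(1/H)$, except $\partial_3w'$. Outside $\mathcal G$ they are bounded, and $\|1/H\|_{L^2}^2\lesssim L$. Since $u$ and $w$ are divergence free and vanish on $\partial\Omega$,
$$\int_{\Omega_F}2Du:Dw=\int_\Omega\nabla u:\nabla w=\int_{\mathcal G}\partial_3u'\cdot\partial_3w'+O(L\|\nabla u\|).$$

Let $\Phi=\int_0^Hu'\,dx_3$. An integration by parts in $x_3$ gives
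$$\int_0^H\partial_3u'\cdot\partial_3w'\,dx_3=\frac{3\,y\cdot u_S'(x',H)}{H^2}-\frac{6\,y\cdot\Phi}{H^3}.$$
The first term is odd in $y$, so its integral vanishes. For the second, the rotation is tangent to the sphere and $\nabla H$ is odd. The divergence theorem then gives
$$\int_{|y|=s}y\cdot\Phi\,d\gamma=-\pi s^3\dot h.$$
Consequently,
$$\int_{\Omega_F}2Du:Dw=\dot h\,k(h)+O(L\|\nabla u\|),\qquad k(h)=6\pi\int_0^{r_0}\frac{s^3\,ds}{H^3}\asymp\frac1h.\tag{10.2}$$

**Estimate of the remainder.** We define the cells $\mathcal C_\eta$ over $(t_1,\tau)$ as in Section 7, and we set
$$T_\eta=|\{t\in(t_0,\tau):h(t)\le4\eta\}|.$$
Then
$$\sum_\eta T_\eta\lesssim\int_{t_0}^\tau L\,dt,\qquad\iint_{\mathcal C_\eta}|Dw|^2\lesssim\frac{T_\eta}\eta.\tag{10.3}$$

For small $\eta$ we use (2.7) with $\varphi=\varphi_0(t)\varphi_1(H/\eta)$. Here $\varphi_1$ is as in Lemma 7.2, and $\varphi_0$ is a smooth cutoff vanishing for $t\le t_0$ and equal to $1$ for $t\ge t_1$. In the fluid,
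$$|\nabla\varphi|\lesssim\eta^{-1/2},\qquad|\partial_t\varphi|+|\Delta\varphi|\lesssim\eta^{-1}.$$
Since $\varphi$ does not depend on $x_3$ in the gap, we have $\partial_n\varphi=0$ on the wall. On the sphere, $|\partial_n\varphi|\lesssim1$, and this function is supported in a set of area $\lesssim\eta$.

Green's formula and Hardy's inequality therefore give, for almost every time,
$$\Big|\int_{\Omega_F}\nabla b_\Theta\cdot\nabla\varphi\Big|+\int_{\Omega_F}b_\Theta|\partial_t\varphi|\lesssim\Theta\eta,\qquad\int_{\Omega_F}b_\Theta|u||\nabla\varphi|\lesssim\Theta\eta^{3/2}\|\nabla u\|.$$
These integrals vanish when $h>4\eta$. Thus (2.7) yields
$$\iint_{\mathcal C_\eta\cap\{\vartheta<\Theta\}}|Du|^2\lesssim\Theta\big(\eta T_\eta+\eta^{3/2}\big).$$
We apply this with $\Theta=2^i$, $i\ge0$. The assumption on $\mu$ and its monotonicity imply that $\sum_i2^i(\mu(2^{i-1})-\mu_\infty)^2<\infty$. Hence
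$$\iint_{\mathcal C_\eta}(\mu-\mu_\infty)^2|Du|^2\lesssim\eta T_\eta+\eta^{3/2}.$$
The finitely many cells for which $\eta$ is not small give a bounded contribution. Using (10.3), we conclude that
$$\int_{t_1}^\tau\!\!\int_{\Omega_F}|\mu-\mu_\infty||Du||Dw|\lesssim1+\sum_\eta\big(T_\eta+\eta^{1/4}\big)\lesssim1+\int_{t_1}^\tau L\,dt.\tag{10.4}$$

**Conclusion.** Combining (10.1), (10.2) and (10.4), we obtain
$$L(\tau)\lesssim1+\int_{t_1}^\tau\big(1+\|\nabla u\|\big)L\,dt.$$
By Grönwall's lemma, $L$ is bounded on $[t_1,T_*)$. This contradicts $h(t)\to0$. ∎
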